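\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Fixed-point subalgebras of Kac--Moody algebras]
{Finite generation of fixed-point subalgebras of indefinite Kac--Moody algebras}
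\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be an indecomposable symmetrizable Kac--Moody algebra of indefinite type, and let $\Gamma$ be a finite group of automorphisms of $\g$. We prove that the fixed-point subalgebra $\g^\Gamma$ is finitely generated if and only if $\Gamma$ is trivial or is generated by an involution of the second kind.

When $\Gamma$ is nontrivial and of the first kind, we show that the number of imaginary simple roots of the Borcherds algebra $\g^\Gamma$ has the same exponential growth rate as $\g$ itself. This applies to all nontrivial diagram automorphisms and inner automorphisms of finite order, in particular to the orbifold actions on $E_{10}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fixed-point subalgebras}
Taking fixed points is a basic way to construct Lie algebras. The non-simply-laced simple Lie algebras arise in this way from the simply-laced ones, and the twisted affine algebras from the untwisted ones \cite[Chapters 7 and 8]{Kac90}.

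An automorphism of an infinite-dimensional Kac--Moody algebra $\g$ is of the \emph{first kind} if it preserves the two conjugacy classes of Borel subalgebras, and of the \emph{second kind} if it exchanges them \cite{PK83,KW92}. Slodowy \cite{Slo86} and Berman \cite{Ber89} realized generalized intersection matrix algebras as fixed-point subalgebras of involutions of the second kind, and Berman gave finite presentations for a class of such subalgebras. Every involution of the second kind has a finitely generated fixed-point subalgebra; see Kolb \cite[\S2]{Kol14}. These generators are the starting point of the theory of quantum symmetric Kac--Moody pairs.

For the first kind, Borcherds \cite{Bor88} showed that fixed-point subalgebras of diagram automorphisms are generalized Kac--Moody algebras, now called Borcherds algebras. His construction finds the simple roots one degree at a time, and it does not decide whether the process stops. The same question arises for the orbifold actions on $E_{10}$ studied in \cite{BGGH05,BC06}. In particular, Bagnoud and Carlevaro \cite{BC06} proposed descriptions of the invariant subalgebras by finite Dynkin diagrams of Kac--Moody or Borcherds type.

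\subsection{Finite generation}
It is therefore natural to ask which finite groups have finitely generated invariants. For free Lie algebras of finite rank at least two, Bryant \cite{Bry91} proved that a nontrivial finite group of graded automorphisms never does. To our knowledge, the question has remained open for Kac--Moody algebras of indefinite type. Our first main result answers it in the symmetrizable case.

\begin{mainthm}[Theorem \ref{thm:fg}]\label{A}
Let $\g$ be an indecomposable symmetrizable Kac--Moody algebra of indefinite type, and let $\Gamma\subset\Aut(\g)$ be a finite group. Then $\g^\Gamma$ is finitely generated if and only if $\Gamma$ is trivial or $\Gamma=\{1,\sigma\}$ with $\sigma$ of the second kind.
\end{mainthm}

Thus a finite Dynkin diagram never describes the whole invariant subalgebra of a nontrivial inner automorphism of $E_{10}$ of finite order.

\subsection{Imaginary simple roots}
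Our second main result measures the failure of finite generation. A finite group of the first kind preserves a grading $\g=\bigoplus_{n\in\mathbb Z}\g_n$ with finite-dimensional components; see Proposition~\ref{pro:normal}.

\begin{mainthm}[Theorem \ref{thm:simple}]\label{B}
Let $\g$ be as above, and let $\Gamma\ne1$ be a finite group of automorphisms of the first kind. Let $v_n^{\rm im}$ be the number of imaginary simple roots of $\g^\Gamma$ of degree $n$, counted with multiplicity. Then
\[
\limsup_{n\to\infty}(v_n^{\rm im})^{1/n}=\limsup_{n\to\infty}(\dim\g_n)^{1/n}>1 .
\]
\end{mainthm}

The proof compares two denominator identities. If $\g^\Gamma$ had few simple roots, its denominator would be holomorphic at the first zero of the denominator of $\g$. We show that this zero is simple, and deduce that the denominator of $\g^\Gamma$ would vanish there to order $1/|\Gamma|$, which is impossible.

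The region of convergence of the denominator product was studied by Kac and Peterson \cite{KP84}. The differential equation we use at its boundary is the one behind Peterson's recursion for root multiplicities.

\subsection{Organization}
Section~\ref{s:pre} recalls what we need about gradings and automorphisms. Section~\ref{s:sub} bounds the denominator of a self-adjoint subalgebra in terms of its generators. In Section~\ref{s:zero} we study the first zero of the denominator of $\g$. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{s:fix}.

\subsection*{Convention}
Lie algebras are complex. For a sequence $a=(a_n)$ of nonnegative numbers we put $\kappa(a)=\limsup a_n^{1/n}$. We use Pringsheim's theorem freely: a power series with nonnegative coefficients and radius of convergence $r$ is singular at $r$.

\section{Preliminaries}\label{s:pre}

\subsection{Kac--Moody algebras}
Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix of indefinite type. Let $\g$ be the derived Kac--Moody algebra, with generators $e_i,f_i,h_i$ and standard Borel subalgebras $\mathfrak b^\pm$. It is graded by the root lattice $Q=\bigoplus\mathbb Z\alpha_i$, and we write $m_\beta=\dim\g_\beta$. The standard invariant forms on $\g$ and on $Q\otimes\mathbb R$ are denoted by $(\cdot|\cdot)$.

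By \cite[Theorems 4.3 and 5.4]{Kac90}, no nonzero vector with nonnegative coordinates is orthogonal to all the $\alpha_i$, the open cone
\[
\mathcal C=\Big\{x=\sum x_i\alpha_i \;\Big|\; x_i>0 \text{ and }(x|\alpha_i)<0\text{ for all }i\Big\}
\]
is nonempty, and every element of $\mathcal C\cap Q$ is a root.

Let $x\mapsto x^*$ be the antilinear anti-automorphism with $e_i^*=f_i$, $f_i^*=e_i$ and $h_i^*=h_i$. Put $\langle x,y\rangle=(x|y^*)$. The adjoint of $\ad z$ for this Hermitian form is $\ad z^*$. Distinct root spaces are orthogonal, and the form is positive definite on each of them \cite[Theorem 11.7]{Kac90}.

The following lemma is a form of a result of Marquis \cite{Mar21}.

\begin{lemma}\label{lem:inj}
Let $y=\sum_{\gamma>0}y_\gamma\neq0$ with $y_\gamma\in\g_\gamma$, and let $\gamma$ be a vertex of the convex hull of the roots occurring in $y$. Then $\ad y$ is injective on the sum of the $\g_\beta$ with $\beta>0$, $\beta\ne\gamma$ and $(\beta|\gamma)<0$.
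\end{lemma}

\begin{proof}
For such a root $\beta$ and $0\ne x\in\g_\beta$, we have
\[
\|[y_\gamma,x]\|^2=\|[y_\gamma^*,x]\|^2-(\beta|\gamma)\|y_\gamma\|^2\|x\|^2>0 .
\]
Order $Q$ by a generic linear function for which $y_\gamma$ is the leading term of $y$, and compare leading terms.
\end{proof}

\subsection{Finite gradings}
For $\beta=\sum\beta_i\alpha_i$ and $t\in\mathbb C^I$, put $\beta\cdot t=\sum\beta_it_i$. A \emph{finite grading} of $\g$ is given by $\deg\beta=\beta\cdot s$, where $s\in\mathbb Z_{\ge0}^I$ and $J=\{i\mid s_i=0\}$ is empty or of finite type. Let $\Delta_J^+$ and $W_J$ be the positive roots and the Weyl group of $J$. Put $\fu=\bigoplus_{n>0}\g_n$, and let $\Delta(\fu)$ be its set of roots.

The algebra $\fu$ is generated by the finite-dimensional $\g_0$-modules generated by the $e_i$ with $i\notin J$. Hence each $\g_n$ is finite-dimensional, and there is a constant $C$ such that
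\begin{equation}\label{eq:C}
\hgt\beta\le C\deg\beta\qquad(\beta\in\Delta(\fu)).
\end{equation}
The subalgebra generated by $\fu$ and $\fu^*$ is an ideal containing some $e_i,f_i$. Since $A$ is indecomposable, it equals $\g$.

By Garland--Lepowsky \cite{GL76}, the homology $H_*(\fu)$ is a direct sum of finite-dimensional irreducible $Q$-graded $\g_0$-modules, with pairwise distinct lowest weights of the form $\rho-w\rho$. By \eqref{eq:C} and Weyl's dimension formula,
\begin{equation}\label{eq:poly}
\dim H_*(\fu)_n\ \text{ is bounded by a polynomial in }n .
\end{equation}

\subsection{Finite groups of automorphisms}
Let $G$ be the group generated by all $\exp(c\ad e_i)$ and $\exp(c\ad f_i)$, and let $T=\operatorname{Hom}(Q,\mathbb C^\times)$. The automorphisms of the first kind form the subgroup generated by $G$, $T$ and the diagram automorphisms. It has index two in $\Aut(\g)$, and the other coset contains the Chevalley involution \cite{PK83,KW92}.

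Each generator of $G$ preserves a subspace of finite codimension in $\mathfrak b^-$. Therefore, if $\sigma$ is of the second kind, then
\begin{equation}\label{eq:second}
\{x\in\mathfrak b^+\mid\sigma x\in\mathfrak b^-\}\ \text{ has finite codimension in }\mathfrak b^+ .
\end{equation}

The next result is essentially due to Kac and Wang \cite{KW92}. We include a proof of the version we need.

\begin{proposition}\label{pro:normal}
Let $\Gamma$ be a finite group of automorphisms of the first kind. After conjugating $\Gamma$, there is a finite grading such that $\Gamma$ preserves the grading, $\Gamma$ commutes with $*$, and $\g_0^\Gamma$ is abelian.
\end{proposition}

\begin{proof}
The group $\Gamma$ fixes a point in the CAT(0) realization \cite{Dav98} of each of the two buildings of $G$. So it stabilizes a positive parabolic subalgebra $\p$ and a negative parabolic subalgebra $\mathfrak q$, both of finite type. By the Birkhoff decomposition, we may assume that $\mathfrak q$ is $Q$-graded and that $\p=\g_{\ge0}$ for a finite grading with $s\in\{0,1\}^I$.

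Let $\partial$ be the degree derivation. The stabilizer of $\p$ acts by conjugation on the affine space $\partial+\ad\fu$. The elements of this space that preserve $\mathfrak q$ form the subspace $\partial+\ad(\fu\cap\mathfrak q)$. By averaging, $\Gamma$ fixes a point of this subspace. The subalgebra $\fu\cap\mathfrak q$ is spanned by finitely many real root vectors. Their exponentials conjugate the fixed point to $\partial$, one degree at a time. So we may assume that $\Gamma$ preserves the grading.

The group of graded automorphisms is generated by $T$, by $\exp\ad[\g_0,\g_0]$, and by the diagram automorphisms preserving $J$. It is a reductive algebraic group, and its elements commuting with $*$ form a maximal compact subgroup. We conjugate $\Gamma$ into this subgroup.

Suppose that $\g_0^\Gamma$ is not abelian. Being reductive and $*$-stable, it contains a coroot $h=h^*\ne0$ of its derived algebra, and $\ad h$ has integer eigenvalues on $\g$. Conjugating by the compact form of $\exp\ad[\g_0,\g_0]$, we may assume that $h\in\sum_{j\in J}\mathbb Rh_j$ and $\alpha_j(h)\ge0$ for all $j\in J$. For large $N$, the numbers $Ns_i+\alpha_i(h)$ define a finite grading which is preserved by $\Gamma$ and has a smaller set $J$. The result follows by induction on $|J|$.
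\end{proof}

\section{Self-adjoint subalgebras}\label{s:sub}

Fix a finite grading. A subalgebra $\s\subset\g$ is \emph{self-adjoint} if it is $\mathbb Z$-graded and $\s^*=\s$. We then put $\s_+=\s\cap\fu$ and
\[
v_n=\dim\big(\s_+/[\s_+,\s_+]\big)_n,\qquad
\Phi_\s(q)=\prod_{n>0}(1-q^n)^{\dim\s_n}.
\]

\subsection{Simple roots}\label{ss:simple}
We recall the following facts from \cite{Bor88} and \cite[\S11.13]{Kac90}. A \emph{Borcherds matrix} is a real symmetric matrix $B=(b_{ac})$ such that $b_{ac}\le0$ for $a\ne c$, and $2b_{ac}/b_{aa}\in\mathbb Z$ whenever $b_{aa}>0$. The associated Lie algebra has linearly independent simple roots $\gamma_a$, called real if $b_{aa}>0$ and imaginary otherwise. Its positive part $\mathfrak n(B)$ is the quotient of a free Lie algebra by the radical of the contravariant form. It is free if all entries of $B$ are negative. The denominator identity reads
\begin{equation}\label{eq:den}
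\prod_{\gamma>0}(1-e^{-\gamma})^{\operatorname{mult}\gamma}
=\sum_{w,S}(-1)^{\ell(w)+|S|}\,e^{w(\rho-\sum_{a\in S}\gamma_a)-\rho},
\end{equation}
where $S$ runs over the finite sets of pairwise orthogonal imaginary simple roots.

Let $\s$ be self-adjoint with $\s_0$ abelian. Then $\s_0$ acts on each $\g_n$ with $n>0$ by commuting normal operators. Choose an orthonormal basis $(E_a)$ of the orthogonal complement of $[\s_+,\s_+]$ in $\s_+$, consisting of homogeneous $\s_0$-weight vectors. Let $\lambda_a$ be the weight of $E_a$, and put
\[
H_a=[E_a,E_a^*],\qquad b_{ac}=\lambda_c(H_a).
\]
The next lemma is Borcherds' structure theorem \cite{Bor88} in our setting.

\begin{lemma}\label{lem:Bor}
We have $[E_a,E_c^*]\in\s_0$ for all $a,c$. The matrix $B=(b_{ac})$ is a Borcherds matrix, and $\s_+\cong\mathfrak n(B)$.
\end{lemma}

\begin{proof}
If $\deg E_a>\deg E_c$, then $[E_a,E_c^*]$ lies in $\s_+$ and is orthogonal to $\s_+$, so it vanishes. Applying $*$ gives the same conclusion when $\deg E_a<\deg E_c$. This proves the first assertion.

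For $z\in\s_0$ we have $(z|[E_a,E_c^*])=\delta_{ac}\lambda_a(z)$. In particular $\lambda_a=(\,\cdot\,|H_a)$ on $\s_0$. Hence $B$ is symmetric, and for $a\ne c$ the element $[E_a,E_c^*]$ commutes with $\s_+$. The matrix $B$ is real because $\ad H_a$ is self-adjoint. For $a\ne c$, the usual $\mathfrak{sl}_2$ computation gives
\[
\|(\ad E_a)^kE_c\|^2=\prod_{j=1}^k j\Big(-b_{ac}-\frac{j-1}2\,b_{aa}\Big).
\]
These numbers are nonnegative for all $k$, so $B$ is a Borcherds matrix.

The relations just found determine the inner products of all Lie monomials in the $E_a$, by the same formulas as in $\mathfrak n(B)$. The $E_a$ generate $\s_+$, and the form on $\s_+$ is positive definite. Hence $\s_+\cong\mathfrak n(B)$.
\end{proof}

We refer to the $\gamma_a$ as the simple roots of $\s$. There are $v_n$ of them in degree $n$.

\begin{corollary}\label{cor:hol}
Let $\s$ be self-adjoint with $\s_0$ abelian.
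\begin{enumerate}
\item The Taylor series of $\Phi_\s$ converges whenever $|q|<1$ and $|q|\kappa(v)<1$.
\item The number of real simple roots of degree $n$ is bounded by a polynomial in $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Each weight $\rho-\sum_{a\in S}\gamma_a$ pairs positively with all real simple roots. So the exponents on the right of \eqref{eq:den} are pairwise distinct, and all coefficients are $0$ or $\pm1$. Each coefficient involves only a finite submatrix of $B$, so this also holds when $B$ is infinite. Specializing $e^{-\gamma_a}$ to $q^{\deg E_a}$, we see that $\Phi_\s$ is majorized coefficientwise by $\prod_n(1-q^n)^{-v_n}$. This product converges in the stated disc.

(2) If $b_{aa}>0$ and $c\ne a$, then $\lambda_c(H_a)\le0<\lambda_a(H_a)$. So real simple roots have distinct weights. Since $\fu$ is generated by finitely many $\s_0$-weight vectors, only polynomially many weights occur in $\g_n$.
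\end{proof}

\subsection{Density}
Let $r$ be the radius of convergence of $\sum_{n>0}(\dim\g_n)q^n$. We claim that
\[
0<r<1 .
\]
The first inequality holds because $\fu$ is finitely generated. For the second, take unit root vectors $E,E'$ for two distinct roots in $\mathcal C$ of the same height. Then $[E^*,E']=0$. As in Lemma~\ref{lem:Bor}, $E$ and $E'$ generate $\mathfrak n(B)$ for a $2\times2$ matrix $B$ with negative entries. This is a free Lie algebra, so $\fu$ has exponential growth.

For a complex sequence $a$ with $|a_n|\le\dim\g_n$, we define
\[
\dens(a)=\lim_{\eps\downarrow0}\ \eps\sum_{n>0}n\,a_n\,r^ne^{-\eps n}
\]
if the limit exists. For a graded subspace $X\subset\fu$, we write $\dens X$ for the density of $(\dim X_n)$.

\begin{lemma}\label{lem:ord}
Let $g$ be a graded linear automorphism of $X$ of finite order, and put $\Phi(q)=\prod_n\det(1-q^ng\,|\,X_n)$. Suppose that the Taylor series of $\Phi$ has radius of convergence greater than $r$. Then the density of $(\tr(g|X_n))$ equals the order of vanishing of $\Phi$ at $r$. If $g=1$ and $\Phi(r)\ne0$, then $\kappa(\dim X_n)<1/r$.
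\end{lemma}

\begin{proof}
For $|q|<r$ we have
\[
-q\,\Phi'(q)/\Phi(q)=\sum_{k\ge1}\sum_{n>0}n\tr(g^k|X_n)\,q^{nk}.
\]
The terms with $k\ge2$ converge for $|q|<\sqrt r$, and $\sqrt r>r$. Putting $q=re^{-\eps}$ gives the first assertion. The second follows from Pringsheim's theorem.
\end{proof}

\section{The first zero of the denominator}\label{s:zero}

In this section we show that $\dens\fu=1$, and that the roots of $\g$ concentrate along a single ray. Put
\[
L(t)=\sum_{\beta\in\Delta(\fu)}m_\beta e^{-\beta\cdot t},\qquad
R(t)=\prod_{\beta\in\Delta(\fu)}(1-e^{-\beta\cdot t})^{m_\beta}.
\]
Write $r=e^{-\tau_0}$ and $t_0=\tau_0s$. Let $(\omega_i)$ be the standard basis of $\mathbb R^I$, which we order coordinatewise.

The series expansion of $R$ is the Euler characteristic of $H_*(\fu)$. By \eqref{eq:C} and \eqref{eq:poly}, it converges absolutely in a complex neighbourhood of every real point $t\ge t_0$. From now on $R$ denotes its sum. At such a point $R(t)\ge0$, because $R(t+\eps s)$ is a convergent product for $\eps>0$. Moreover,
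\begin{equation}\label{eq:log}
L(t)+\log R(t)=-\sum_{k\ge2}L(kt)/k
\end{equation}
extends holomorphically to a neighbourhood of every $t\ge t_0$. By Lemma~\ref{lem:ord}, $R(t_0)=0$.

On the compact set $\Sigma=\{x\in Q\otimes\mathbb R\mid x\ge0,\ x\cdot s=1,\ \hgt x\le C\}$, consider the measures
\[
\nu_\eps=\eps\sum_{\beta\in\Delta(\fu)}m_\beta\deg\beta\;(re^{-\eps})^{\deg\beta}\,\delta_{\beta/\deg\beta}.
\]

\begin{proposition}\label{pro:zero}
The function $\tau\mapsto R(\tau s)$ has a simple zero at $\tau_0$, so that $\dens\fu=1$. As $\eps\downarrow0$, the measures $\nu_\eps$ converge weakly to the unit mass at a point $\xi$. All coordinates of $\xi$ are positive, and $(\xi|\alpha_i)\le0$ for all $i$.
\end{proposition}

\begin{proof}
We use induction on $|I|$. For $K\subset I$, let $R_K$ be the part of the series $R$ supported on $K$. It is the expansion of the product over the roots of $\fu$ supported on $K$.

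\smallskip\noindent
\emph{Step 1. If $K\ne I$, then $R_K(t_0)>0$.}
The argument is modelled on one for independence polynomials of connected graphs; cf.\ \cite{SS05}.

Suppose that $K\ne I$ is minimal with $R_K(t_0)=0$. Then $K$ is connected, and the part of $L(t_0)$ supported on $K$ diverges. So $K$ is of indefinite type and has the same value of $r$ as $I$. By induction, $R_K(\tau s)$ has a simple zero at $\tau_0$. By minimality, the roots with support exactly $K$ already give a divergent part of $L(t_0)$.

Choose $i\notin K$ adjacent to $K$. For a root $\beta$ with support $K$, Lemma~\ref{lem:inj} gives $m_{\beta+\alpha_i}\ge m_\beta$. Let $\chi(t)$ be the part of $L(t)$ given by the roots supported on $K\cup\{i\}$ with $\beta_i=1$. Then $\chi(\tau s)\to+\infty$ as $\tau\downarrow\tau_0$.

Expand $R_{K\cup\{i\}}(\tau s+\lambda\omega_i)$ in powers of $z=e^{-\lambda}$. The constant term is $R_K(\tau s)$. The coefficient of $z$ is holomorphic at $\tau_0$, and it equals $-R_K(\tau s)\chi(\tau s)$ for $\tau>\tau_0$. Since the zero of $R_K$ is simple and $\chi$ is unbounded, this coefficient is strictly negative at $\tau_0$. Hence $R_{K\cup\{i\}}(t_0+\lambda\omega_i)<0$ for large $\lambda$. This is impossible for a limit of positive products.

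\smallskip\noindent
\emph{Step 2. The leading term of $R$ at $t_0$ is a product of linear forms.}
Let $P(u)$ be the lowest nonzero homogeneous term in the Taylor series of $R(t_0+u)$. It has positive degree. Put $U=\{u\in\mathbb R^I\mid\|u-s\|_\infty<1/(2C)\}$. For $u\in U$ and $\beta\in\Delta(\fu)$, we have $\frac12\deg\beta\le\beta\cdot u\le\frac32\deg\beta$. Comparing the products at $t_0+\eps s/2$, $t_0+\eps u$ and $t_0+3\eps s/2$ gives
\[
0\le P(s/2)\le P(u)\le P(3s/2).
\]
Since $P\neq0$, it follows that $P>0$ on $U$.

Consider the measures $\mu_\eps=\eps\sum_\beta m_\beta\deg\beta\;r^{\deg\beta}\,\delta_{\eps\beta}$ on the cone over $\Sigma$. Differentiating \eqref{eq:log} in the direction $s$, we obtain
\[
\lim_{\eps\downarrow0}\int e^{-y\cdot u}\,d\mu_\eps(y)=\frac{\partial_sP(u)}{P(u)}\qquad(u\in U).
\]
By the continuity theorem for Laplace transforms, $e^{-y\cdot s}\mu_\eps$ converges weakly to $e^{-y\cdot s}\mu$, where $\mu$ is a positive measure with Laplace transform $\partial_sP/P$. This function is homogeneous of degree $-1$. By uniqueness, $\mu(cY)=c\mu(Y)$ for all Borel sets $Y$ and all $c>0$. So $\mu$ has no mass at $0$, and in polar coordinates $y=cx$ it has the form $dc\otimes d\nu(x)$, for a finite measure $\nu$ on $\Sigma$. Consequently $\nu_\eps\to\nu$ weakly, and
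\begin{equation}\label{eq:St}
\frac{d}{dz}\log P(zs+u)=\int_\Sigma\frac{d\nu(x)}{z+x\cdot u}
\end{equation}
for every $u\in\mathbb R^I$ and all large $z$.

The left side of \eqref{eq:St} is rational in $z$. By Stieltjes inversion, the image of $\nu$ under $x\mapsto x\cdot u$ has finite support. Taking $u=\omega_i$ for each $i$, we get $\nu=\sum_{j=1}^Nk_j\delta_{x_j}$, with distinct $x_j\in\Sigma$ and $k_j>0$. For generic $u$, the $k_j$ are the residues in \eqref{eq:St}. Hence they are integers, and
\begin{equation}\label{eq:P}
P(u)=P(s)\prod_{j=1}^N(x_j\cdot u)^{k_j}.
\end{equation}
Degrees and multiplicities are $W_J$-invariant, so $\nu$ is $W_J$-invariant.

\smallskip\noindent
\emph{Step 3. Each $x_j$ has positive coordinates, and $(x_j|x_l)<0$ for all $j,l$.}
Suppose that $L(t)<\infty$, and let $\eta>0$. The $\nu_\eps$-mass of the open set $\{x\cdot(t-t_0)<-\eta\}$ is at most
\[
\eps\sum_\beta m_\beta e^{-\beta\cdot t}\deg\beta\;e^{-\eta\deg\beta},
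\]
which tends to $0$. Therefore
\begin{equation}\label{eq:supp}
L(t)<\infty\quad\Longrightarrow\quad x_j\cdot(t-t_0)\ge0 .
\end{equation}
Suppose that $x_j\cdot\omega_i=0$, and let $\lambda\ge0$. The series $L(t_0+\lambda\omega_i+\eta s)$ converges for $\eta>0$, and by \eqref{eq:supp} it diverges for $\eta<0$. By \eqref{eq:log} and Pringsheim's theorem, $R(t_0+\lambda\omega_i)=0$. Letting $\lambda\to\infty$ gives $R_{I\setminus\{i\}}(t_0)=0$, contrary to Step 1. So all coordinates of $x_j$ are positive.

Next let $i\notin J$ and $0<\eta<1$. Take a root $\beta\ne\alpha_i$ of degree $n>0$ with $\beta(h_i)>\eta n$. The reflection in $\alpha_i$ sends $\beta$ to a positive root with the same multiplicity and degree at most $(1-\eta)n$. So the total multiplicity of these roots $\beta$ is at most $r^{-(1-\eta)n+o(n)}$. Hence $\nu$ vanishes on $\{x(h_i)>\eta\}$, and we conclude that
\begin{equation}\label{eq:anti}
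(x_j|\alpha_i)\le0\qquad(i\notin J).
\end{equation}

Given $j$ and $l$, choose $w\in W_J$ with $(wx_j|\alpha_i)\le0$ for all $i\in J$. Both $wx_j$ and $wx_l$ lie in the support of $\nu$. By \eqref{eq:anti}, $(wx_j|\alpha_i)\le0$ for all $i\in I$. At least one of these inequalities is strict, because $A$ is indefinite. As $wx_l$ has positive coordinates, $(x_j|x_l)=(wx_j|wx_l)<0$.

\smallskip\noindent
\emph{Step 4. The differential equation.}
Put $D(t)=R(t)\prod_{\alpha\in\Delta_J^+}(1-e^{-\alpha\cdot t})$. By the Weyl--Kac denominator identity, $D=\sum_w(-1)^{\ell(w)}e^{-(\rho-w\rho)\cdot t}$. Each $\beta=\rho-w\rho$ satisfies $(\beta|\beta)=\sum_i\beta_i(\alpha_i|\alpha_i)$. Hence
\[
\Box D=-\sum_i(\alpha_i|\alpha_i)\,\partial_iD,\qquad\text{where }\ \Box=\sum_{i,i'}(\alpha_i|\alpha_{i'})\,\partial_i\partial_{i'} .
\]
So $\Box$ kills the leading term of $D$ at $t_0$. This term is $\pi P$, where $\pi(u)=\prod_{\alpha\in\Delta_J^+}\alpha\cdot u$. We also have $\Box\pi=0$, since $\Box\pi$ is $W_J$-anti-invariant of smaller degree than $\pi$. Using \eqref{eq:P}, we find
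\[
0=\frac{\Box(\pi P)}{\pi P}
=\sum_{j,l}\frac{k_j(k_l-\delta_{jl})(x_j|x_l)}{(x_j\cdot u)(x_l\cdot u)}
+\sum_{\alpha\in\Delta_J^+}\sum_j\frac{2k_j(\alpha|x_j)}{(\alpha\cdot u)(x_j\cdot u)} .
\]
Averaging over the reflection $w_\alpha$, which preserves $\nu$, rewrites the last sum over $j$ as
\[
-\sum_j\frac{2k_j(\alpha|x_j)^2}{(\alpha|\alpha)(x_j\cdot u)(w_\alpha x_j\cdot u)} .
\]
We may now put $u=s$, which gives
\[
\sum_{j,l}k_j(k_l-\delta_{jl})(x_j|x_l)=\sum_{\alpha\in\Delta_J^+}\sum_j\frac{2k_j(\alpha|x_j)^2}{(\alpha|\alpha)}\ \ge\ 0 .
\]
The $k_j$ are positive integers and all $(x_j|x_l)$ are negative. This forces $N=1$ and $k_1=1$. So $P$ is linear with $P(s)>0$, and the zero is simple. The point $\xi=x_1$ is fixed by $W_J$, so $(\xi|\alpha_i)=0$ for $i\in J$. The remaining assertions follow from Step 3.
\end{proof}

\section{Fixed-point subalgebras}\label{s:fix}

\subsection{Subalgebras of density one}

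\begin{proposition}\label{pro:one}
If $\s$ is self-adjoint and $\dens\s_+=1$, then $\s=\g$.
\end{proposition}

\begin{proof}
Let $\p$ be the orthogonal complement of $\s_+$ in $\fu$. It is graded, and $\dens\p=0$ by Proposition~\ref{pro:zero}. Since $\s^*=\s$, we have $[\s_+,\p]\subset\p$. Suppose that $\p\ne0$.

Every positive root $\beta$ satisfies $(\beta|\xi)\le0$. So the root spaces in $\fu$ with $(\beta|\xi)<0$ span an ideal $\mathfrak v$ of $\fu$. If $\p$ were orthogonal to $\mathfrak v$, then $\mathfrak v\subset\s_+$ and $[\mathfrak v,\p]\subset\mathfrak v\cap\p=0$. This contradicts Lemma~\ref{lem:inj}, applied to a root in $\mathcal C$ of large degree.

Hence there are an element $y\in\p_d$, for some $d$, and a vertex $\gamma$ as in Lemma~\ref{lem:inj}, such that $(\gamma|\xi)<0$. Let $b_n$ be the total multiplicity of the roots $\beta$ of degree $n$ with $(\beta|\gamma)\ge0$. By Proposition~\ref{pro:zero}, $\dens(b)=0$. For $n>d$, the kernel of $\ad y$ on $\g_n$ has dimension at most $b_n$, and so
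\[
\dim\p_{n+d}\ \ge\ \dim[y,\s_n]\ \ge\ \dim\s_n-b_n .
\]
Multiply by $\eps n\,r^ne^{-\eps n}$, sum over $n$, and let $\eps\downarrow0$. This gives $0\ge1$, a contradiction.

Thus $\s$ contains $\fu$ and $\fu^*$, which generate $\g$.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $\s\ne\g$ be self-adjoint with $\s_0$ abelian. Then either $\kappa(v)=1/r$ or $\kappa(\dim\s_n)<1/r$.
\end{corollary}

\begin{proof}
Suppose that $\kappa(v)<1/r$. By Corollary~\ref{cor:hol} and Lemma~\ref{lem:ord}, $\dens\s_+$ is the order of vanishing of $\Phi_\s$ at $r$. It is at most $1$ by Proposition~\ref{pro:zero}, and it is not $1$ by Proposition~\ref{pro:one}. So $\Phi_\s(r)\ne0$, and the last assertion of Lemma~\ref{lem:ord} applies.
\end{proof}

\subsection{Automorphisms of the first kind}

\begin{theorem}\label{thm:simple}
Let $\Gamma\ne1$ be a finite group of automorphisms of the first kind, normalized as in Proposition~\ref{pro:normal}, and put $\s=\g^\Gamma$. Then
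\[
\dens\s_+=\frac1{|\Gamma|}\qquad\text{and}\qquad\kappa(v^{\rm im})=\kappa(v)=\frac1r>1 .
\]
\end{theorem}

\begin{proof}
Let $g\in\Gamma$. The series $\prod_n\det(1-q^ng\,|\,\g_n)$ is the graded supertrace of $g$ on $H_*(\fu)$. By \eqref{eq:poly}, it converges in the unit disc. By Lemma~\ref{lem:ord} and Proposition~\ref{pro:zero}, the sequence $(\tr(g|\g_n))$ has density $0$ or $1$.

Suppose that this density is $1$. As $g$ has finite order, there is a constant $c>0$ with
\[
\dim\g_n-\operatorname{Re}\tr(g|\g_n)\ \ge\ c\,(\dim\g_n-\dim\g_n^g).
\]
So the positive part of the self-adjoint subalgebra $\g^g$ has density $1$, and $g=1$ by Proposition~\ref{pro:one}. Averaging the traces over $\Gamma$ now gives $\dens\s_+=1/|\Gamma|$.

In particular $\s\ne\g$ and $\kappa(\dim\s_n)=1/r$. By Corollary~\ref{cor:gap}, $\kappa(v)=1/r$. By Corollary~\ref{cor:hol}(2), removing the real simple roots does not change this growth rate.
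\end{proof}

\subsection{Finite generation}

\begin{theorem}\label{thm:fg}
Let $\Gamma\subset\Aut(\g)$ be a finite group. Then $\g^\Gamma$ is finitely generated if and only if $\Gamma$ is trivial or is generated by an involution of the second kind.
\end{theorem}

\begin{proof}
Let $\Gamma_0\subset\Gamma$ be the subgroup of elements of the first kind. It has index at most two. If $\Gamma_0=1$, then $\Gamma$ is one of the groups in the statement. In that case $\g^\Gamma$ is finitely generated, trivially or by \cite[\S2]{Kol14}.

Suppose that $\Gamma_0\ne1$ and that $\g^\Gamma$ is finitely generated. Conjugate $\Gamma$ so that $\Gamma_0$ is as in Proposition~\ref{pro:normal}. Put $\s=\g^{\Gamma_0}$, and choose $(E_a)$ as in Subsection~\ref{ss:simple}. Let $\mathfrak m_N$ be the subalgebra generated by the $E_a$ of degree at most $N$. Since $[E_a,E_c^*]\in\s_0$, the space
\[
\s^{(N)}=\mathfrak m_N^*\oplus\s_0\oplus\mathfrak m_N
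\]
is a graded subalgebra. These subalgebras increase to $\s$, so $\g^\Gamma\subset\s^{(N)}$ for some $N$.

Let $V$ be the span of the $E_a$ of degree greater than $N$. It is orthogonal to $\mathfrak m_N$, and it is infinite-dimensional by Theorem~\ref{thm:simple}. If $\Gamma=\Gamma_0$, then $V\subset\g^\Gamma$, which is a contradiction.

Otherwise, choose $\sigma\in\Gamma\setminus\Gamma_0$. It preserves $\s$, and $\sigma^2$ acts trivially on $\s$. By \eqref{eq:second}, there is a nonzero $x\in V$ with $\sigma x\in\mathfrak b^-$. Then $x+\sigma x\in\g^\Gamma\subset\s^{(N)}$, and its part of positive degree is $x$. So $x\in V\cap\mathfrak m_N=0$, again a contradiction.
\end{proof}

\begin{example}
Let $A=\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$, graded by height, and let $g$ be the nontrivial diagram automorphism. Then
\[
\prod_n(1-q^n)^{\dim\g_n}=1-2q+2q^5-2q^{16}+\cdots,\qquad
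\prod_n\det(1-q^ng\,|\,\g_n)=1,
\]
and $r\approx0.55$. In degrees $1,\dots,7$, the subalgebra $\s=\g^g$ has dimensions $1,0,1,1,2,2,5$, so
\[
\Phi_\s(q)=1-q-q^3-q^5-2q^7-\cdots .
\]
Here all entries of $B$ are negative. Hence $\s_+$ is free and $\Phi_\s=1-\sum v_nq^n$. By Theorem~\ref{thm:simple}, $\kappa(v)=1/r\approx1.82$.
\end{example}

\begin{remark}
Neither the type of $A$ nor the finiteness of $\Gamma$ can be dropped from Theorem~\ref{A}. Twisted affine algebras are finitely generated fixed-point subalgebras for automorphisms of the first kind. Standard Levi subalgebras are finitely generated fixed-point subalgebras for subtori of $T$. Our proof uses the invariant form throughout, and it does not cover non-symmetrizable matrices.
\end{remark}

\end{document}
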